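\documentclass[11pt]{article}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\Hom}{Hom}
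\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}

\title{Igusa curves and the reduction of three-point covers\\ with group $\PGL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p\ge5$. We study the bad reduction at $p$ of three-point covers with group $\PSL_2(q)$ or $\PGL_2(q)$ and ramification prime to $p$, and of the congruence covers above them. The underlying triangle groups need not be arithmetic. Under an explicit condition we show that the special fiber consists of Igusa curves crossing at the zeros of partial Hasse invariants, and we locate its singularities over the ordinary locus. When exactly one Frobenius conjugate of the monodromy is hyperbolic, we determine the stable reduction completely. This extends the description given by Bouw and Wewers for $q=p$ to groups with non-cyclic Sylow subgroups.
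\end{abstract}

The reduction modulo $p$ of the modular curves of level $p$ is known from the work of Igusa, Deligne--Rapoport~\cite{DR} and Katz--Mazur~\cite{KM}. The map $X(2p)\to X(2)=\pro^1$ is a Galois cover with group $\PSL_2(p)$, branched at $0,1,\infty$. Its special fiber is a union of $p+1$ curves which cross at the supersingular points. Up to a purely inseparable map, each of them is a component of the Igusa curve
\begin{equation}\label{eq:classical}
z^{p-1}=H(t)^2\,,\qquad H(t)=\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2t^i\,.
\end{equation}

It is an open problem to describe the reduction of a general \emph{three-point cover}, that is, of a Galois cover of $\pro^1$ branched at $0,1,\infty$, at a prime $p$ dividing the order of its group. The theory of Raynaud~\cite{Ra2} and Wewers~\cite{We} applies when a Sylow $p$-subgroup has order $p$, and the work of Obus~\cite{Ob} when it is cyclic. Bouw and Wewers~\cite{BW} determined in this way the stable reduction of all three-point covers with group $\PSL_2(p)$, and identified the size of the Sylow subgroup as the main obstacle to extending their method.

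This paper deals with the groups $\PSL_2(q)$ and $\PGL_2(q)$ for $q=p^f$, whose Sylow subgroups are isomorphic to $(\Z/p)^f$. Their three-point covers include the curves $X(a,b,c;\mathfrak p)$ of Clark and Voight~\cite{CV}, which are uniformized by congruence subgroups of the triangle groups $\Delta(a,b,c)$. For the finitely many arithmetic triangle groups these are Shimura curves, and one can appeal to Carayol~\cite{Ca}. For the others we know of no earlier description of the bad fibers when $f>1$.

Let $Y\to\pro^1$ be such a cover, with $p\ge5$ and ramification indices prime to $p$, and fix a place of $\overline\Q$ above $p$. The $f$ Frobenius conjugates of the monodromy lift to complex representations. Let $\Sigma\subset\Z/f$ be the set of those that come from a hyperbolic triangle (Section~\ref{sec:covers}), and assume $\Sigma\neq\emptyset$. We call $\Sigma$ \emph{aperiodic} if no non-zero translation of $\Z/f$ preserves it. For instance, if $f$ is prime then every proper subset is aperiodic. To each $j\in\Sigma$ we attach a partial Hasse polynomial $\ph_j(t)$, and these polynomials define an Igusa curve generalizing~\eqref{eq:classical}. In this introduction we take the group to be $\PSL_2(q)$.

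\begin{theorem*}[Theorem~\ref{thm:model}, aperiodic case]
Suppose that $\Sigma$ is aperiodic, and let $\overline Y$ be the special fiber of the normalization of $\pro^1$ in $Y$. Every component of $\overline Y$ is birational to a purely inseparable cover of degree $q$ of a component of the Igusa curve. Above each zero of $\prod_j\ph_j$ there is exactly one point, and all components pass through it. There are no other singular points above $\pro^1\setminus\{0,1,\infty\}$.
\end{theorem*}

Theorem~\ref{thm:model} treats all levels $\mathfrak p^m$ at once. It also applies to periodic $\Sigma$, provided that some point is a zero of exactly one $\ph_j$. In that case something happens that has no counterpart for modular curves: $\overline Y$ can be singular above \emph{ordinary} points. We compute the contribution of these points to the genus.

If $\Sigma$ has one element we obtain the whole stable model. Let $\pi\theta_1,\pi\theta_2,\pi\theta_3$ be the angles of the corresponding triangle. Put $n_i=(q-1)\theta_i$ or $n_i=(q+1)\theta_i$ according as the $i$-th branch cycle lies in a split or a non-split torus.

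\begin{theorem*}[Theorem~\ref{thm:stable}]
Suppose that $|\Sigma|=1$. Then the Hasse polynomial $\ph$ has
\begin{equation}\label{eq:deuring}
s=\frac{q-1-n_1-n_2-n_3}{2}
\end{equation}
zeros, all simple, and the Igusa curve is $z^{q-1}=t^{n_1}(1-t)^{n_2}\ph(t)^2$. The base of the stable reduction is the original line with $s+3$ tails, attached at the zeros of $\ph$ and at $0,1,\infty$. Above each of the first $s$ tails lies the quotient of the curve $xy^q-x^qy=1$ by $\pm1$. Above the other three lie copies of the Galois closures of
\[
w(w-1)^{q-1}=\tau^{n_i}\quad\text{(split case)}\,,\qquad w^{q+1}+\tau^{n_i}(w+1)=0\quad\text{(non-split case)}\,.
\]
\end{theorem*}

For $q=p$ this recovers the description in~\cite{BW}. As a non-arithmetic example with $f>1$, take $\Delta(2,3,13)$ and $p\equiv\pm3,\pm4,\pm5 \bmod 13$. Then $|\Sigma|\le1$ at every place, and the possible angles are $(\frac12,\frac13,\frac l{13})$ with $l=1,2$. Formula~\eqref{eq:deuring} gives the following values.
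\[
\begin{array}{cccccccc}
\toprule
q & 5^2 & 17^3 & 23^3 & 29^3 & 31^2 & 47^2\\
\midrule
s\ \ (l=1) & 1 & 220 & 545 & 1094 & 43 & 99\\
s\ \ (l=2) & 0 & 31 & 77 & 156 & 6 & 14\\
\bottomrule
\end{array}
\]

These results fall short of a stable model for every cover with group $\PGL_2(q)$. When $|\Sigma|\ge2$ we neither resolve the singular points of $\overline Y$ nor describe its points above $0,1,\infty$. We also leave out the periodic sets $\Sigma$ for which no point is a zero of exactly one $\ph_j$.

In Section~\ref{sec:one} we realize the cover on the torsion of a $p$-divisible group of dimension $|\Sigma|$. The construction combines Katz's Euler characteristic argument~\cite{Ka} with the Higgs--de Rham flow of Lan, Sheng and Zuo~\cite{LSZ}. This flow was applied to rigid connections by Esnault and Groechenig~\cite{EG}, and crystals of the same shape appear in Mochizuki's work~\cite{Mo}. Section~\ref{sec:two} contains the proofs of the two theorems. The main difficulty is that for $|\Sigma|\ge2$ the curve is no longer a deformation space of the $p$-divisible group. We overcome it by computing the de Rham cohomology of each ordinary formal fiber, one character at a time, from the valuations of Hodge--Tate periods.

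\section{Three-point covers and $p$-divisible groups}\label{sec:one}

\subsection{Three-point covers and hyperbolic triangles}\label{sec:covers}
Fix a prime $p\ge5$, a power $q=p^f$, and embeddings of $\overline\Q$ in $\C$ and in $\C_p$. Let $R$ be the ring of integers of $\C_p$, with valuation $v(p)=1$ and residue field $k$. Put $W=W(k)$, $\OO=W(\F_q)$ and $K=\OO[1/p]$, and let $\sigma$ be the Frobenius of $W$. We write $e(x)=\exp(2\pi ix)$.

Let $\Pi$ be the fundamental group of $\pro^1(\C)\setminus\{0,1,\infty\}$. It is generated by loops $\gamma_1,\gamma_2,\gamma_3$ around $x_1=0$, $x_2=1$, $x_3=\infty$, with $\gamma_1\gamma_2\gamma_3=1$. Consider a three-point cover $Y\to\pro^1$ with ramification indices prime to $p$ and group $G$, where $\PSL_2(q)\subset G\subset\PGL_2(q)$. Lifting the branch cycles gives an absolutely irreducible representation $\Pi\to\GL_2(\F_q)$. It lifts further to
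\[
\rho\colon\Pi\to\GL_2(\OO)\,,\qquad\rho(\gamma_i)^N=1\,,\qquad N=q^2-1\,.
\]
This follows from Hensel's lemma, since the multiplication map from the product of the three semisimple conjugacy classes to $\SL_2$ is smooth at an absolutely irreducible triple. The two eigenvalues of each $\rho(\gamma_i)$ are distinct.

The character of a two-dimensional representation of $\Pi$ is determined by the traces and determinants of the three generators. Together with residual irreducibility, this has two consequences. First, $\rho$ is determined up to conjugation by its local eigenvalues. Second, no product of three eigenvalues, one from each $\rho(\gamma_i)$, is equal to $1$.

For $m\ge1$ let $Y_m\to\pro^1$ be the Galois cover defined by $\Pi\to\PGL_2(\OO/p^m)$, and let $G_m$ be its group. Thus $Y_1=Y$. If $Y=X(a,b,c;\mathfrak p)$, then $Y_m$ is the curve of level $\mathfrak p^m$.

We say that $j\in\Z/f$ belongs to $\Sigma$ if the $p^j$-th powers of the eigenvalues of the $\rho(\gamma_i)$ can be written as $\alpha_{j,i}=e(w_i)$ and $\beta_{j,i}=e(w_i+\theta_{j,i})$, with
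\begin{equation}\label{eq:sigma}
\theta_{j,i}>0\,,\qquad\lambda_j:=\frac{1-\theta_{j,1}-\theta_{j,2}-\theta_{j,3}}2>0\,,\qquad\lambda_j\equiv w_1+w_2+w_3\bmod\Z\,.
\end{equation}
After rescaling, complex matrices with these eigenvalues and product $1$ become matrices in $\SL_2(\C)$ with traces $2\cos\pi\theta_{j,i}$ and product $-1$. So~\eqref{eq:sigma} says that the $j$-th conjugate of $\rho$ is projectively generated by the rotations about the vertices of a hyperbolic triangle with angles $\pi\theta_{j,i}$. From now on we assume $\Sigma\ne\emptyset$.

\subsection{Rigid Higgs bundles}
Let $Z\to\pro^1_W$ be the Fermat cover obtained by extracting $N$-th roots of $t$ and $1-t$. It is smooth over $W$, and its group $\Gamma\simeq(\Z/N)^2$ has order prime to $p$. Choose $z_i\in Z(W)$ above $x_i$, and let $\delta_i\in\Gamma$ be the element that fixes $z_i$ and acts on its tangent space by $e(1/N)$.

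All bundles, connections and morphisms on $Z$ are taken to be $\Gamma$-equivariant. Cohomology means its $\Gamma$-invariant part, and degrees are divided by $|\Gamma|$. If $\delta_i$ has the eigenvalue $e(w)$ on the fiber of a bundle at $z_i$, with $0\le w<1$, we call $w$ a \emph{weight}. The corresponding invariant local sections vanish to order $\equiv Nw\bmod N$. Hence a line bundle with weights $w_i$ and degree $d$ exists if and only if $d-\sum w_i\in\Z$, and its invariant direct image is then $\mathcal O_{\pro^1}(d-\sum w_i)$. In any rank,
\begin{equation}\label{eq:RR}
\chi(V)=\deg V+\operatorname{rk}V-(\text{sum of all weights of }V)\,.
\end{equation}
The bundle $\Omega=\Omega^1_Z$ has degree $1-3/N$ and local eigenvalues $e(-1/N)$.

A bundle on $Z_k$ has \emph{type $j$} if it has rank $2$ and degree $0$, and if the eigenvalues of $\delta_i$ on its fiber at $z_i$ are the $p^j$-th powers of those of $\rho(\gamma_i)$.

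\begin{lemma}\label{lem:higgs}
\begin{enumerate}
\item A bundle of type $j$ has no line subbundle of degree $0$.
\item Any two stable Higgs bundles of type $j$ are isomorphic. If $E$ is one, the Higgs complex $\End^0E\to\End^0E\otimes\Omega$ of trace-free endomorphisms has no hypercohomology.
\item There is a stable Higgs bundle of type $j$ of the form $L\oplus M$, with non-zero field $\kappa\colon L\to M\otimes\Omega$, if and only if $j\in\Sigma$. In that case $\deg L=\lambda_j$, and $L$ and $M$ have eigenvalues $\alpha_{j,i}$ and $\beta_{j,i}$. The field $\kappa$ vanishes to order $N\theta_{j,i}-1$ above $x_i$ and nowhere else.
\end{enumerate}
\end{lemma}
\begin{proof}
The three local eigenvalues of a line bundle of degree $0$ have product $1$. This proves Part~1.

Let $E,E'$ be stable of type $j$ and put $V=\Hom(E,E')$. At each $z_i$ the weights of $V$ are $0,0,w,1-w$ with $0<w<1$. By~\eqref{eq:RR} and Serre duality, $\chi(V)=1$ and $\chi(V\otimes\Omega)=-1$. The Higgs complex of $V$ thus has Euler characteristic $2$. Its $\mathbb H^0$ is the space of Higgs morphisms $E\to E'$, and its $\mathbb H^2$ is dual to the space of Higgs morphisms $E'\to E$. So there is a non-zero morphism in one direction, and it is an isomorphism by stability. For $E=E'$ we get $\dim\mathbb H^0=\dim\mathbb H^2=1$, hence $\mathbb H^1=0$. The scalar endomorphisms account for all of this, which proves Part~2.

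In Part~3, stability means that $\lambda=\deg L>0$. Write the eigenvalues of $L$ and $M$ as $e(w_i)$ and $e(w_i+\theta_i)$ with $0<\theta_i<1$. Such $L$ and $M$ exist exactly when $\lambda\equiv\sum w_i\bmod\Z$. The bundle $\Hom(L,M\otimes\Omega)$ has weights $\theta_i-1/N$, so its invariant direct image has degree $1-2\lambda-\sum\theta_i$. This integer is less than $1$. A non-zero $\kappa$ therefore exists exactly when it is $0$, which is~\eqref{eq:sigma}. In that case $\kappa$ has only the zeros prescribed by the weights.
\end{proof}

By Parts 2 and 3, the angles $\theta_{j,i}$ in~\eqref{eq:sigma} are uniquely determined.

\subsection{The $p$-divisible group}
\begin{proposition}\label{prop:group}
There is a $\Gamma$-equivariant $p$-divisible group $\cG$ over $Z$ with an action of $\OO$, having the following properties.
\begin{enumerate}
\item Its contravariant Dieudonn\'e crystal is $\bigoplus_{j\in\Z/f}H_j$, where $H_j$ has rank $2$ and $\OO$ acts on it through $\sigma^j$. The Hodge filtration of $H_j$ is zero for $j\notin\Sigma$. For $j\in\Sigma$ it is a line bundle $L_j$ with quotient $M_j$, and the Kodaira--Spencer map $\kappa_j\colon L_j\to M_j\otimes\Omega$ reduces modulo $p$ to the field of Lemma~\ref{lem:higgs}.
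\item The geometric monodromy of its Tate module is projectively equivalent to $\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work modulo $p$. Let $C^{-1}$ be the inverse Cartier transform of Ogus and Vologodsky~\cite{OV}, defined by the lift $Z$ and taken with respect to the absolute Frobenius $F$. In rank $\le2$ it is an equivalence between nilpotent Higgs bundles and connections with nilpotent $p$-curvature, and it multiplies degrees by $p$.

Start with $j\in\Sigma$ and the Higgs bundle $E_j$ of Lemma~\ref{lem:higgs}. Then $\overline H_{j+1}=C^{-1}(E_j)$ is a stable connection of type $j+1$. If its underlying bundle is stable, give it the zero filtration. Otherwise, by Part~1 of the lemma, it has a line subbundle of positive degree. This subbundle is not horizontal, and we take it as the filtration. In both cases the associated graded Higgs bundle $E_{j+1}$ is stable. By the lemma its field is non-zero exactly when $j+1\in\Sigma$.

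We repeat this step $f$ times, and obtain $E_{j+f}\simeq E_j$ by uniqueness. The isomorphism preserves the kernel of the field, so it can be chosen graded. We now have filtered connections $\overline H_j$ for all $j\in\Z/f$, with isomorphisms $C^{-1}(\operatorname{gr}\overline H_j)\simeq\overline H_{j+1}$.

The determinant of $\overline H_j$ is the trivial connection twisted by a character of $\Gamma$, and we lift it as such. Deformations of the filtered connection with fixed determinant are governed by the complex $\Fil^0\End^0\overline H_j\to\Fil^{-1}\End^0\overline H_j\otimes\Omega$. Its graded pieces are direct summands of the Higgs complex of $\End^0E_j$, so it has no hypercohomology. Hence $\overline H_j$ lifts to a filtered connection $H_j$ on the $p$-adic completion of $Z$.

Put $\widetilde H_j=H_j+p^{-1}\Fil H_j$. Its pull-backs under local lifts of Frobenius glue to a connection $F^*\widetilde H_j$, whose reduction is $C^{-1}(\operatorname{gr}\overline H_j)$; see~\cite{Fa,LSZ}. Thus $F^*\widetilde H_j$ and $H_{j+1}$ lift the same connection. We have $H^1_{\rm dR}(\End\overline H_{j+1})=0$, by the lemma for the trace-free part and because $Z/\Gamma=\pro^1$ for the scalar part. So there are horizontal isomorphisms
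\[
\Phi\colon F^*\widetilde H_j\xrightarrow{\ \sim\ }H_{j+1}\,.
\]
They make $\bigoplus H_j$ a Dieudonn\'e crystal on $Z_k$ with an action of $\OO$.

On a smooth scheme over $k$, Dieudonn\'e crystals are equivalent to $p$-divisible groups~\cite{dJ}. Since $p>2$, lifts of a $p$-divisible group to the $p$-adic completion of $Z$ are equivalent to lifts of its Hodge filtration~\cite{Me}. This gives $\cG$ over the completion, and over $Z$ by Grothendieck's existence theorem.

The Tate module of $\cG$ descends to a local system of rank $2$ over $\OO$ on $\pro^1\setminus\{0,1,\infty\}$. Its local monodromy at $x_i$ is given by the action of $\delta_i$ on the Tate module of $\cG_{z_i}$. By the crystalline comparison theorem, $\delta_i$ has the same characteristic polynomial on the dual of this module as on the fiber of $H_0$. The local system or its dual therefore has the local eigenvalues of $\rho$, and so is isomorphic to $\rho$. In rank $2$ a representation and its dual are projectively equivalent.
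\end{proof}

\subsection{Partial Hasse invariants}
In this subsection we work modulo $p$. For $j\in\Sigma$ let $j'=j-d_j$, with $1\le d_j\le f$, be the preceding element of $\Sigma$. The map $\Phi\colon F^*H_l\to H_{l+1}$ has kernel $F^*\Fil H_l$. Hence $\Phi^{d_j}$ identifies $M_{j'}^{\otimes p^{d_j}}$ with a horizontal line subbundle $N_j\subset H_j$. The \emph{partial Hasse invariant} is the projection
\[
h_j\colon M_{j'}^{\otimes p^{d_j}}\simeq N_j\longrightarrow M_j\,.
\]
This is Goren's construction~\cite{Go}, in the form used by Tian and Xiao~\cite{TX} on quaternionic Shimura varieties. Let $\ph_j(t)\in k[t]$ be the monic polynomial defining the divisor of $h_j$ on $\pro^1\setminus\{0,1,\infty\}$. Put $\epsilon_{j,i}=0$ if $\beta_{j',i}^{p^{d_j}}=\beta_{j,i}$, and $\epsilon_{j,i}=1$ otherwise.

\begin{proposition}\label{prop:hasse}
The section $h_j$ is non-zero and has order $N\epsilon_{j,i}\theta_{j,i}$ at $z_i$. The polynomial $\ph_j$ has simple zeros, and
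\begin{equation}\label{eq:degree}
\deg\ph_j=p^{d_j}\lambda_{j'}-\lambda_j-\sum_{i=1}^3\epsilon_{j,i}\theta_{j,i}\,.
\end{equation}
\end{proposition}
\begin{proof}
Since $N_j$ is horizontal and $L_j$ is not, $h_j\ne0$. Near a zero of $h_j$, choose a frame $e_1,e_2$ of $H_j$ with $e_1\in N_j$. Then $L_j$ is spanned by $e_1+ge_2$, where $g$ is a local equation of $h_j$, and $\kappa_j\equiv dg\bmod g$ up to a unit. Therefore
\[
\ord h_j\le\ord\kappa_j+1\,.
\]
So the zeros of $\ph_j$ are simple.

At $z_i$ the fiber of $N_j$ is an eigenline of $\delta_i$, and it equals the fiber of $L_j$ exactly when $\epsilon_{j,i}=1$. In that case $\Hom(N_j,M_j)$ has weight $\theta_{j,i}$, so $\ord h_j\equiv N\theta_{j,i}\bmod N$. The inequality above then forces $\ord h_j=N\theta_{j,i}$. Finally, $\Hom(N_j,M_j)$ has degree $p^{d_j}\lambda_{j'}-\lambda_j$, which gives~\eqref{eq:degree}.
\end{proof}

For non-compact genus zero curves in Hilbert modular varieties, where all $d_j$ equal $1$, such polynomials and their degrees are studied by Bogo and Li~\cite{BL}.

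Write $[n]\in\{0,\dots,f-1\}$ for the representative of $n$ modulo $f$. For $j\in\Sigma$, the map $M_j^{\otimes q}\to M_j$ induced by $\Phi^f$ is
\[
h^{(j)}=\prod_{l\in\Sigma}h_l^{p^{[j-l]}}\,.
\]
We call a point \emph{ordinary} if no $h_l$ vanishes there. At an ordinary point the \'etale quotient of $\cG$ has height $1$ over $\OO$. At every other point $\cG$ is connected.

\section{Three-point covers modulo $p$}\label{sec:two}

\subsection{Igusa curves}\label{sec:igusa}
Let $S\subset\pro^1_k\setminus\{0,1,\infty\}$ be the ordinary locus. The group $\Gamma$ acts freely above $S$, so $\cG$ descends to the open formal subscheme of $\widehat\pro^1_W$ with special fiber $S$. There it has a connected--\'etale sequence $0\to\cG^0\to\cG\to\cG^{\et}\to0$.

Let $\cF$ be the formal $p$-divisible group over $W$, of height $1$ over $\OO$, whose cotangent space carries the characters $\sigma^j$ with $j\in\Sigma$. It has no non-trivial $\OO$-linear deformations, because its Hodge filtration is determined by the action of $\OO$. The crystals of $\cG^0$ and $\cG^{\et}$ differ from those of $\cF$ and $K/\OO$ by unit-root crystals of rank one. So the pairs of isomorphisms $\cG^0\simeq\cF$ and $\cG^{\et}\simeq K/\OO$ form a pro-\'etale torsor under $\OO^\times\times\OO^\times$. Dividing by the diagonal and reducing modulo $p^m$, we obtain the \emph{Igusa curve} $\Ig_m\to S$. It is an \'etale torsor under $(\OO/p^m)^\times$, possibly disconnected.

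For $j\in\Sigma$, the bundles $L_j$ and $M_j$ are identified with the $j$-th components of the crystals of $\cG^0$ and $\cG^{\et}$. A pair of isomorphisms gives them horizontal bases, in which $\kappa_j$ becomes a differential form. Its reduction $\eta_j$ is a nowhere vanishing form on $\Ig_1$, and $a\in\F_q^\times$ multiplies it by $a^{p^j}$.

Modulo $p$, the basis of $M_j$ is a fixed vector of $\Phi^f$, so its $(q-1)$-th power is $1/h^{(j)}$. The determinant of the crystal over $\OO$ is constant on $Z$, so the basis of $L_j$ is dual to that of $M_j$ up to a constant. Hence $\eta_j^{q-1}$ is a constant multiple of $(h^{(j)})^2\kappa_j^{q-1}$. By Lemma~\ref{lem:higgs} and Proposition~\ref{prop:hasse}, this means that up to a constant factor
\begin{equation}\label{eq:igusa}
\eta_j=\frac{z\,dt}{t(1-t)}\,,\qquad z^{q-1}=t^{n_{j,1}}(1-t)^{n_{j,2}}\prod_{l\in\Sigma}\ph_l(t)^{2p^{[j-l]}}\,,
\end{equation}
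where $n_{j,i}=(q-1)\theta_{j,i}+2\sum_{l\in\Sigma}p^{[j-l]}\epsilon_{l,i}\theta_{l,i}$. Since $\F_q^\times$ acts faithfully on $\eta_j$, this is an equation of $\Ig_1$ for each $j\in\Sigma$. On Shimura curves, such differentials go back to Ihara~\cite{Ih}.

Let $W[[s]]$ be the completed local ring at a point of $S$, and choose a pair of isomorphisms over it. As in Serre--Tate theory~\cite{Ka2,Moo}, extensions of $K/\OO$ by $\cF$ are classified by the points of $\cF$. So $\cG$ corresponds to a point $\xi\in\cF(W[[s]])$, and the fiber of $\cG[p^m]$ over $p^{-m}\in K/\OO$ is the torsor
\begin{equation}\label{eq:torsor}
P_m=\{x\in\cF\,:\,[p^m]x=\xi(s)\}\,.
\end{equation}
The Kodaira--Spencer forms of an extension are additive under Baer sum, and push-out by $a\in\OO$ multiplies the $j$-th one by $\sigma^j(a)$. Those of the universal extension are therefore invariant differentials $\omega_j$ on $\cF$, with characters $\sigma^j$. By construction
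\begin{equation}\label{eq:ST}
\xi^*\omega_j\equiv\eta_j\bmod p\,.
\end{equation}
In particular the $\omega_j$ are non-zero modulo $p$, and so they form a basis.

\subsection{Hodge--Tate periods}
The homomorphisms $\cF\to\widehat{\mathbb G}_m$ over $R$ form a free $\OO$-module of rank one. Fix a generator $\ell$, and write $d\ell/\ell=\sum_{j\in\Sigma}\Omega_j\omega_j$ with $\Omega_j\in R$.

\begin{lemma}\label{lem:periods}
For $j\in\Sigma$ we have
\[
v(\Omega_j)=b_j:=\sum_{n\ge1,\ j+n\notin\Sigma}p^{-n}<1\,.
\]
If $\Sigma$ is aperiodic, the numbers $b_j$ are pairwise distinct.
\end{lemma}
\begin{proof}
By Raynaud's classification~\cite{Ra1}, the group scheme $\cF[p]$ and its Cartier dual have equations
\[
X_j^p=a_jX_{j+1}\,,\qquad Y_j^p=a_j'Y_{j+1}\qquad(j\in\Z/f)\,,
\]
with $v(a_j)+v(a_j')=1$. Here $\F_q$ acts on $X_j$ through its $p^j$-th power, and the duality pairing is $1+\sum X_jY_j$ modulo the square of the ideal generated by the $X_j$.

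The cotangent module is $\bigoplus(W/a_{j-1})\,dX_j$. Hence $v(a_{j-1}')=0$ for $j\in\Sigma$, and $v(a_{j-1}')=1$ otherwise. A non-zero point of the dual satisfies $p\,v(Y_j)=v(a_j')+v(Y_{j+1})$, so $v(Y_j)=b_j$. For the point defined by $\ell$, the period $\Omega_j$ is congruent modulo $p$ to a unit times $Y_j$. This proves the formula.

The digits of $b_j$ in base $p$ determine the set $\Sigma-j$, which gives the last claim.
\end{proof}

Choose $\varpi\in R$ with $v(\varpi)=\min_jb_j$. For $c\in\F_q^\times$ define a form on $\Ig_1$ by
\begin{equation}\label{eq:etac}
\eta(c)=\sum_{j\in\Sigma}c^{p^j}\,\overline{(\Omega_j/\varpi)}\;\eta_j\,,
\end{equation}
where the bar denotes reduction to $k$. We consider the following condition:
\begin{equation}\label{eq:ass}
\Sigma\text{ is aperiodic, or some point is a zero of exactly one of the }\ph_j\,.
\end{equation}

\begin{lemma}\label{lem:nonzero}
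Under~\eqref{eq:ass}, no $\eta(c)$ vanishes identically on a component of $\Ig_1$. If $\Sigma$ is aperiodic, the $\eta(c)$ have no zeros on $\Ig_1$.
\end{lemma}
\begin{proof}
If $\Sigma$ is aperiodic, then~\eqref{eq:etac} has a single non-zero term by Lemma~\ref{lem:periods}. Suppose instead that some point is a zero of exactly one $\ph_j$. By~\eqref{eq:igusa} its inertia group in $\Ig_1$ has order $(q-1)/2$, so the squares in $\F_q^\times$ preserve each component. The characters $a\mapsto a^{p^j}$ remain distinct on the squares. Hence the $\eta_j$ are linearly independent on each component.
\end{proof}

\subsection{The special fiber}
Let $\overline Y_m$ be the special fiber of the normalization of $\pro^1_R$ in $Y_m$. We use the following facts from~\cite{BoL} and~\cite{Co}. The curve $\overline Y_m$ is reduced. The formal fibers of its closed points are the connected components of the preimages of the residue discs of $\pro^1$. The formal fiber of a point with $n$ branches is the complement of $n$ disjoint closed discs in a smooth proper curve. If that curve has genus $g$, which we call the genus of the formal fiber, then the first de Rham cohomology of the formal fiber has dimension $2g+n-1$. The point is smooth if and only if its formal fiber is an open disc, and it is a node if and only if its formal fiber is an open annulus.

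Let $U_m\simeq\OO/p^m$ be the group of upper unipotent matrices in $\PGL_2(\OO/p^m)$.

\begin{theorem}\label{thm:model}
Assume~\eqref{eq:ass}, and let $m\ge1$.
\begin{enumerate}
\item Every irreducible component of $\overline Y_m$ has inertia group conjugate to $U_m$. It is birational to a purely inseparable cover of degree $q^m$ of a component of $\Ig_m$.
\item A point of $\overline Y_m$ above $S$ has only one branch. If $z$ is its image in $\Ig_1$, its formal fiber has genus
\[
\frac{q^m-1}{2(q-1)}\sum_{c\in\F_q^\times}\ord_z\eta(c)\,.
\]
In particular, $\overline Y_m$ is smooth above $S$ if $\Sigma$ is aperiodic.
\item The stabilizer in $G_m$ of a point above a zero of $\prod_j\ph_j$ is $\PSL_2(\OO/p^m)$. If $G=\PSL_2(q)$, there is exactly one point above each such zero, and all components pass through it.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:group}, the bases of $\cG[p^m]$ up to scalars form, over $\C_p$, a disjoint union of copies of $Y_m$. Over the tube of $S$ this $\PGL_2(\OO/p^m)$-torsor is induced from the Borel subgroup, by means of $\cG^0[p^m]$. The quotient of the Borel torsor by $U_m$ is the \'etale lift of $\Ig_m$. Over a residue disc $D$ of this lift, the remaining $U_m$-torsor is the curve $P_m$ of~\eqref{eq:torsor}. Let $z\in\Ig_1$ be the point below $D$. We compute the de Rham cohomology of $P_m$.

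Every non-trivial character of $\cF[p^m]$ has the form $x\mapsto\ell([c]x)^{p^{m-r}}$, with $1\le r\le m$ and with $c\in\OO^\times$ determined modulo $p^r$. The same formula defines an invertible eigenfunction $y$ on $P_m$, and $y^{p^r}=\ell([c]\xi(s))$. Therefore
\[
\frac{dy}y=\varphi(s)\,ds\,,\qquad\varphi(s)\,ds=p^{-r}\sum_{j\in\Sigma}\sigma^j(c)\,\Omega_j\,\xi^*\omega_j\,.
\]
The part of the de Rham complex of $P_m$ that belongs to this character is the operator $g\mapsto g'+\varphi g$ on the analytic functions on $D$.

By~\eqref{eq:ST}, the series $p^r\varphi/\varpi$ lies in $R[[s]]$ and reduces to $\eta(c)/ds$. This reduction is non-zero by Lemma~\ref{lem:nonzero}. Let $n=\ord_z\eta(c)$. If $\varrho<1$ is close to $1$, then $\varphi$ has exactly $n$ zeros on the closed disc of radius $\varrho$, and its supremum norm there is
\[
|\varphi|_\varrho=|\varpi/p^r|\,\varrho^n>\varrho^{-1}\,,
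\]
because $v(\varpi)<1\le r$. By Weierstrass division, every function on that closed disc is uniquely of the form $\varphi g+Q$, with $Q$ a polynomial of degree $<n$. Its norm is $\max(|\varphi g|_\varrho,|Q|_\varrho)$. Since $|g'|_\varrho\le\varrho^{-1}|g|_\varrho$, the map $(g,Q)\mapsto g'+\varphi g+Q$ differs from this isometry by an operator of norm less than $1$. It is therefore bijective. Letting $\varrho$ tend to $1$, we see that $g\mapsto g'+\varphi g$ is injective on $D$, with cokernel of dimension $n$.

The trivial character contributes only the constants. For each $r$, every class in $\F_q^\times$ is the reduction of $q^{r-1}$ values of $c$. Hence $P_m$ is connected, and
\begin{equation}\label{eq:h1}
\dim H^1_{\rm dR}(P_m)=\frac{q^m-1}{q-1}\sum_{c\in\F_q^\times}\ord_z\eta(c)\,.
\end{equation}
Connectedness holds over every residue disc. So the reduction of the $U_m$-torsor maps bijectively to $\Ig_m$, and $U_m$ acts trivially on it. This map of degree $q^m$ is thus generically purely inseparable, and each point has one branch. As $\Ig_m\to S$ is \'etale, the inertia group is exactly $U_m$. Together with~\eqref{eq:h1} and Lemma~\ref{lem:nonzero}, this proves Parts 1 and 2.

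Let now $x$ be a zero of $\prod\ph_j$, and let $A\subset G_m$ be the stabilizer of a point above it. The formal fiber of this point is a connected \'etale $A$-cover of an open disc. Hence $A$ has no non-trivial quotient of order prime to $p$, by~\cite[\S6.3]{Be}. In particular $A\subset\PSL_2(\OO/p^m)$. The group $A$ contains the inertia group of any component through the point, and we may assume that this is $U_m$.

The right-hand side of the equation for $z^{q-1}$ in~\eqref{eq:igusa} vanishes at $x$ to an order between $2$ and $2(q-1)/(p-1)$. As $p\ge5$, this order is not divisible by $q-1$, so $\Ig_1$ is ramified at $x$. The stabilizer of a branch through our point maps onto the inertia group of $\Ig_1$ at $x$. Therefore $A$ is not a $p$-group.

It follows that the image of $A$ in $\PGL_2(q)$ does not lie in a Borel subgroup, since it would otherwise have a non-trivial quotient in the torus. So $A$ contains a conjugate of $U_m$ whose fixed line differs modulo $p$ from that of $U_m$. In a suitable basis these two groups consist of the upper and the lower unipotent matrices, and they generate $\PSL_2(\OO/p^m)$. Finally $[G_m:\PSL_2(\OO/p^m)]=[G:\PSL_2(q)]$, and every component maps onto $\pro^1_k$. This proves Part 3.
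\end{proof}

\begin{corollary}\label{cor:toric}
Assume~\eqref{eq:ass} and $G=\PSL_2(q)$. If $\prod_j\ph_j$ has $s\ge1$ distinct zeros, then the semistable reduction of the Jacobian of $Y_m$ has toric rank at least $(s-1)(q^m+q^{m-1}-1)$.
\end{corollary}
\begin{proof}
The stabilizer of a component of $\overline Y_m$ lies in a Borel subgroup, so there are at least $q^m+q^{m-1}$ components. They all pass through $s$ common points. The first Betti number of the resulting complete bipartite graph is a lower bound for that of the dual graph of a semistable model dominating the normalization.
\end{proof}

\subsection{Stable reduction}
Assume now that $\Sigma=\{j\}$, and drop the index $j$. Let $I$ be the set of $i$ such that the eigenvalues of $\rho(\gamma_i)$ do not lie in $\OO$. Then $\epsilon_i=1$ exactly for $i\in I$. The exponents in~\eqref{eq:igusa} become
\[
n_i=(q+1)\theta_i\quad(i\in I)\,,\qquad n_i=(q-1)\theta_i\quad(i\notin I)\,,
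\]
and~\eqref{eq:degree} becomes formula~\eqref{eq:deuring} for $s=\deg\ph$. Put $t_1=t$, $t_2=1-t$ and $t_3=1/t$. As in~\cite{BW}, the stable model of the cover is the stable model of $Y$ with its ramification points marked, together with its quotient by $G$.

\begin{theorem}\label{thm:stable}
Suppose that $|\Sigma|=1$. The base of the stable reduction of $Y\to\pro^1$ consists of the original line and $s+3$ tails. The components above the original line are purely inseparable covers of degree $q$ of the components of
\[
z^{q-1}=t^{n_1}(1-t)^{n_2}\ph(t)^2\,.
\]
Above each tail the cover is separable, and its components are copies of the Galois closure of the equation in the following table. Here $\tau$ is a coordinate on the tail, and $t_0\in W$ runs over lifts of the zeros of $\ph$.
\[
\begin{array}{lll}
\toprule
\text{attached at}&\text{disc}&\text{equation}\\
\midrule
t_0 & v(t-t_0)\ge q/(q+1) & w^{q+1}+\tau w+1=0\\
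x_i\,,\ i\in I & v(t_i)\ge q/n_i & w^{q+1}+\tau^{n_i}(w+1)=0\\
x_i\,,\ i\notin I & v(t_i)\ge q/n_i & w(w-1)^{q-1}=\tau^{n_i}\\
\bottomrule
\end{array}
\]
In the first row the Galois closure is the quotient of $xy^q-x^qy=1$ by $\pm1$, of genus $(q-1)^2/4$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:model}, only the residue discs of the points $t_0$ and $x_i$ remain to be studied. After twisting the action of $\OO$ by a power of $\sigma$, the group $\cG$ is a divisible $\OO$-module of dimension $1$ and height $2$. The deformation space of each closed fiber is $\operatorname{Spf}W[[u]]$, by~\cite[\S4]{Dr}, and its Kodaira--Spencer map is an isomorphism.

Take a $W$-point of $Z$ above $t_0$, or the point $z_i$, and a local coordinate $\zeta$ centered there. At $z_i$ we take $\zeta^N=t_i$. Put $\nu=1$ in the first case and $\nu=N\theta_i$ in the second. By equivariance $\kappa$ is divisible by $\zeta^{\nu-1}$, and by Lemma~\ref{lem:higgs} the quotient is a unit. So the classifying map satisfies $du=(\text{unit})\cdot\zeta^{\nu-1}d\zeta$. Since $u\in W[[\zeta]]$, this forces
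\begin{equation}\label{eq:classifying}
p\nmid\nu\,,\qquad u-u(0)=(\text{unit})\cdot\zeta^\nu\,.
\end{equation}

\emph{The cover of the $u$-disc at $t_0$ and at $x_i$ for $i\in I$.} Here $\cG$ is connected. We translate $u$ by $u(0)\in pW$, so that $u(0)=0$. In suitable coordinates
\[
[p](X)\equiv pX+uX^q+X^{q^2}\mod(pX^2,\,uX^{q+1},\,X^{q^2+1})\,.
\]
On the disc $v(u)\ge q/(q+1)$, rescale $u$ by $p^{q/(q+1)}$ and $X$ by $p^{1/(q^2-1)}$. The equation $[p](X)=0$ reduces to $X+uX^q+X^{q^2}=0$, which is \'etale over the $u$-line. Its splitting curve is $xy^q-x^qy=1$, with group $\SL_2(q)$. The $\F_q$-lines of roots correspond to the solutions $w=X^{q-1}$ of
\begin{equation}\label{eq:trinomial}
w^{q+1}+uw+1=0\,.
\end{equation}
The preimage of the annulus $0<v(u)<q/(q+1)$ is a disjoint union of annuli. Indeed, each geometric component of the Lubin--Tate space of level $p$ is a smoothing of an ordinary $(q+1)$-fold point, and the rescaling above replaces this point by the splitting curve, meeting the $q+1$ branches in nodes~\cite{Dr,Yo}.

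\emph{The cover of the $u$-disc at $x_i$ for $i\notin I$.} Here the deformation space is the Lubin--Tate group $\cF$, with $[p](y)=y^q+py$. The element $\delta_i$ acts on it by a root of unity $e(\pm\theta_i)\ne1$ and fixes $u(0)$, so $u(0)=0$. The cover is induced from the torsor $y^q+py=u$. On the disc $v(u)\ge q/(q-1)$ it reduces, after rescaling, to the \'etale cover $y^q-y=u$. The preimage of the complementary annulus is an annulus.

\emph{Passage to the $t$-line.} We pull back by~\eqref{eq:classifying}, and at $z_i$ we then divide by $\langle\delta_i\rangle$. The pull-back is a Kummer cover of degree prime to $p$, and the quotient is by a group of order prime to $p$. Both operations take disjoint unions of annuli to disjoint unions of annuli. Over the closed disc the reduction stays \'etale after pull-back, and its quotient is smooth and tamely ramified over $\tau=0$. Since $v(u)=\theta_i\,v(t_i)$ near $x_i$, the closed discs are those in the table.

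At $t_0$ the equation is~\eqref{eq:trinomial}. At $x_i$ we may normalize the reduced coordinates so that $u=\zeta^\nu$ and $\tau=\zeta^N$. Then $\delta_i$ multiplies $u$ by $\varepsilon=e(\pm\theta_i)$.

Let $i\in I$. The function $u=-w^q-w^{-1}$ has two poles, of different orders. So the only possible lift of $\delta_i$ to the curve~\eqref{eq:trinomial} is $w\mapsto\varepsilon^{-1}w$. The invariant function $w'=uw$ satisfies $w'^{\,q+1}+u^{q+1}(w'+1)=0$, and $u^{q+1}=\tau^{n_i}$.

Let $i\notin I$. Then $\delta_i$ acts by $y\mapsto\varepsilon y$. The invariant function $w=y^{q-1}$ satisfies $w(w-1)^{q-1}=u^{q-1}=\tau^{n_i}$. In both cases the equation is irreducible and of the right degree, so it defines the quotient.

All formal fibers are now discs or annuli, so the model is semistable. The ramification points specialize to distinct smooth points. A component above the original line meets the components above the three tails at the $x_i$. A component above $t_0$ has positive genus. A component above $x_i$ has at least $q$ marked points, since its group has order divisible by $q$ and their stabilizers have order prime to $p$. Hence the model is stable.

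The curve $xy^q-x^qy=1$ has genus $q(q-1)/2$, and $-1$ fixes exactly its $q+1$ points at infinity. The Riemann--Hurwitz formula gives the genus of the quotient.
\end{proof}

Let $Y_0$ be the quotient of $Y$ by a Borel subgroup of $G$. It has degree $q+1$ over $\pro^1$ and is the analogue of $X_0(p)$.

\begin{corollary}\label{cor:DR}
If $|\Sigma|=1$, then $Y_0$ has a semistable model whose special fiber consists of the following curves:
\begin{itemize}
\item two projective lines meeting in $s$ points;
\item for each $i\in I$, the curve $\tau^{n_i}=-w^{q+1}/(w+1)$, meeting each line once;
\item for each $i\notin I$, the curve $\tau^{n_i}=w(w-1)^{q-1}$, meeting one line once.
\end{itemize}
In particular, the toric rank is $s+|I|-1$.
\end{corollary}
\begin{proof}
Take the quotient of the stable model. The group $U_1$ has two orbits on $\pro^1(\F_q)$. So two components lie above the original line, purely inseparable of degrees $1$ and $q$. The components above the tails are given by the table, together with a component of degree one for each $i\notin I$. Their points of attachment are the poles of $\tau$. Since $p\nmid n_i$ by~\eqref{eq:classifying}, there are two poles in the first two rows and one in the third. Now contract the rational curves of the first row and the tails of degree one.
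\end{proof}

\begin{remark}
The corollary can be checked against the genus of $Y_0$. Let $c_i=\gcd(n_i,q+1)$ for $i\in I$ and $c_i=\gcd(n_i,q-1)$ otherwise. The $i$-th curve has genus $(n_i-c_i)/2$. By~\eqref{eq:deuring}, the arithmetic genus $g$ of the special fiber satisfies $2g-2=q-5+2|I|-\sum c_i$. This is the value given by the Riemann--Hurwitz formula for $Y_0\to\pro^1$.
\end{remark}

\subsection{Examples}

\subsubsection*{The triangle group $\Delta(2,3,13)$}
Let $p\ge5$, $p\neq13$, and $Y=X(2,3,13;\mathfrak p)$. Then $G=\PSL_2(p^f)$, where $f$ is the order of $p$ in the cyclic group $(\Z/13)^\times/\pm1$ of order $6$. The conjugates of the monodromy are indexed by the classes $l$ in this group. The hyperbolic ones are $l=1$ and $l=2$, with angles $(\frac12,\frac13,\frac l{13})$. A place above $p$ selects a coset of the subgroup generated by $p$, and $\Sigma$ corresponds to the intersection of this coset with $\{1,2\}$.

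The class of $2$ is a generator. So for $f=6$ the set $\Sigma$ consists of two consecutive elements. It is then aperiodic, and Theorem~\ref{thm:model} applies at every level. For $f\le3$ we have $|\Sigma|\le1$, and Theorem~\ref{thm:stable} gives
\[
s=\frac{(q-1)(13-6l)}{156}-\sum_{i\in I}\theta_i\,.
\]
The branch point of order $a$ belongs to $I$ exactly when $q\equiv-1\bmod2a$. This yields the table in the introduction.

For $q=25$ the curve $Y_0$ has genus one, with $I=\{3\}$ and $(n_1,n_2,n_3)=(12,8,2l)$. At a place with $l=1$ we have $s=1$, and $Y_0$ has potentially multiplicative reduction. At a place with $l=2$ we have $s=0$. The cover still has bad reduction there, but $Y_0$ reduces to the smooth curve $\tau^4=-w^{26}/(w+1)$, of $j$-invariant $1728$.

\subsubsection*{Singular points above the ordinary locus}
Take $p=5$ and the rotation group of the triangle with angles $\theta_0=(\frac5{12},\frac1{12},\frac1{12})$. Then $G=\PSL_2(25)$. The Frobenius conjugate has angles $\theta_1=(\frac1{12},\frac5{12},\frac5{12})$, so $\Sigma=\Z/2$ is periodic.

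We have $\theta_{j+1}\equiv5\theta_j\bmod\Z^3$, so all $\epsilon_{j,i}$ vanish. Since $\lambda_0=\frac5{24}$ and $\lambda_1=\frac1{24}$, formula~\eqref{eq:degree} gives $\ph_0=1$ and $\ph_1=t-t_0$. Thus~\eqref{eq:ass} holds, and by~\eqref{eq:igusa}
\[
\Bigl(\frac{\eta_0}{\eta_1}\Bigr)^{24}=\text{const}\cdot\Bigl(\frac{t\,(t-t_0)}{1-t}\Bigr)^{8}\,.
\]
The function $\eta_0/\eta_1$ has a zero or a pole at every point above $0,1,\infty$ and $t_0$. It therefore takes every non-zero value on $\Ig_1$. As $b_0=b_1=0$, each $\eta(c)$ is a combination of $\eta_0$ and $\eta_1$ with non-zero coefficients, and so has a zero on $\Ig_1$. By Theorem~\ref{thm:model}, the curves $\overline Y_m$ have singular points above the ordinary locus. The hypothesis of aperiodicity cannot be removed from the smoothness statement.

\end{document}
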